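\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sech}{sech}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\ps}[2]{(#1,#2)_{2}}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ec}{E_{\rm crit}}
\newcommand{\lapp}{\lambda_{\rm app}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Minimal mass blow-up by the virial identity]{A short construction of minimal mass blow-up solutions for the $L^2$-critical NLS with an attractive delta potential}
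\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
\[
i\partial_tu+\partial_x^2u+\mu\delta u+|u|^4u=0,\qquad x\in\R,\quad \mu>0 .
\]
A theorem of Tang and Xu states that every energy level contains an even solution with the mass of the ground state which blows up at the speed $|t|^{-2/3}$. We give a short proof, with the exact constant in the speed. The scale of the solution is defined by its variance, so that the energy and virial identities become exact modulation equations. The uniform estimates then reduce to two scalar differential inequalities. One real corrector replaces the high order blow-up profile, and neither the implicit function theorem nor an Energy-Morawetz estimate is used.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the focusing quintic Schr\"odinger equation on the line with a point interaction,
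\begin{equation}\label{eq:nls}
i\partial_tu+\partial_x^2u+\mu\delta u+|u|^4u=0,\qquad (t,x)\in\R\times\R .
\end{equation}
Here $\mu\in\R$, and $\delta u=u(0)\delta\in H^{-1}(\R)$ for $u\in H^1(\R)$. The energy is
\[
E(u)=\Ec(u)-\frac\mu2|u(0)|^2,\qquad \Ec(u)=\frac12\norm{\partial_xu}_2^2-\frac16\norm{u}_6^6 .
\]
The only facts about the flow that we quote are the local theory and the virial identity. They can be found in \cite{FOO} and in \cite[Propositions 2 and 6 of the arXiv version]{LFFKS}.

\begin{proposition}\label{prop:lwp}
Each datum in $H^1(\R)$ generates a unique maximal solution of \eqref{eq:nls}, continuous in time with values in $H^1$ and $\mathcal C^1$ with values in $H^{-1}$. The quantities $\norm{u(t)}_2$ and $E(u(t))$ are constant, even data give even solutions, and $\norm{\partial_xu(t)}_2\to\infty$ at any finite endpoint of the lifespan. If $xu\in L^2$ at the initial time, then $V(t)=\norm{xu(t)}_2^2$ is of class $\mathcal C^2$ and
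\begin{equation}\label{eq:virial}
V'(t)=4\Im\int_\R x\,\partial_xu\,\bar u\,dx,\qquad V''(t)=16E(u)+4\mu|u(t,0)|^2 .
\end{equation}
\end{proposition}

In the last case $t\mapsto xu(t)$ is continuous in $L^2$, since it is weakly continuous and has continuous norm.

\subsection{\texorpdfstring{The $L^2$-critical case $\mu=0$}{The L2-critical case}}
The ground state $Q(x)=3^{1/4}\sech^{1/2}(2x)$ solves $-Q''+Q-Q^5=0$. Weinstein's sharp Gagliardo-Nirenberg inequality \cite{We83} gives
\begin{equation}\label{eq:GN}
\Ec(u)\ge\frac12\norm{\partial_xu}_2^2\Big(1-\frac{\norm u_2^4}{\norm Q_2^4}\Big)\quad\text{for } u\in H^1(\R),\qquad \Ec(Q)=0 .
\end{equation}
Since $|u(0)|^2\le\norm u_2\norm{\partial_xu}_2$, no solution with $\norm u_2<\norm Q_2$ blows up, whatever the value of $\mu$. When $\mu=0$, the pseudo-conformal image of $e^{it}Q$ has mass $\norm Q_2$ and blows up at the speed $|t|^{-1}$. Merle \cite{Me93} showed that, modulo symmetries, no other $H^1$ solution of this mass blows up in finite time.

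\subsection{\texorpdfstring{The repulsive potential case $\mu<0$}{The repulsive potential case}}
For $\mu<0$, even solutions with mass $\norm Q_2$ are global \cite[Theorem 1.2]{TX}. Evenness matters here. For either sign of $\mu$, Buratti, Genoud and Georgiev \cite{BGG} have constructed solutions of this mass that concentrate away from the origin.

\subsection{\texorpdfstring{The attractive potential case $\mu>0$}{The attractive potential case}}
From now on $\mu>0$, and we set
\begin{equation}\label{def:const}
m=\norm{xQ}_2^2,\qquad \beta=\frac{2\mu Q(0)^2}{m},\qquad \kappa=\frac32\sqrt{2\beta},\qquad \lapp(t)=(\kappa|t|)^{2/3}.
\end{equation}
Our purpose is to give a simple proof of the main theorem of Tang and Xu \cite[Theorem 1.4]{TX}, in the following form.

\begin{theorem}\label{thm:main}
For every $\mu>0$ and $E_0\in\R$ there are $t_0<0$ and an even solution $u\in\mathcal C([t_0,0),H^1(\R))$ of \eqref{eq:nls} with
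\[
\norm{u(t_0)}_2=\norm Q_2,\qquad E(u(t_0))=E_0,
\]
which blows up at $T^*=0$ and satisfies
\begin{equation}\label{eq:rate}
\norm{\partial_xu(t)}_2=\frac{\norm{Q'}_2}{(\kappa|t|)^{2/3}}+O(1)\qquad\text{as }t\to0^- .
\end{equation}
Moreover,
\begin{equation}\label{eq:profile}
\inf_{\gamma\in\R}\,\norm[\Big]{u(t)-e^{i\gamma+i\frac{x^2}{6t}}\,\lapp(t)^{-\frac12}\,Q\Big(\frac{x}{\lapp(t)}\Big)}_2\lesssim|t|^{2/3}.
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item \emph{Star graphs.} Consider a star graph with $N$ edges and vertex condition $\sum_ju_j'(0)=a\,u(0)$, $a<0$. Its radial solutions are the restrictions to a half-line of the even solutions of \eqref{eq:nls} with $\mu=-2a/N$. So Theorem \ref{thm:main} also gives the existence theorem of Genoud, Le Coz and Royer \cite[Theorem 1.1]{GLR}, where the speed is likewise obtained with its exact constant.
\item \emph{Uniqueness.} The solution is obtained by compactness, and we make no claim about its uniqueness.
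\end{enumerate}
\end{remark}

We know of two earlier proofs, both based on the method of Rapha\"el and Szeftel \cite{RS} and of Le Coz, Martel and Rapha\"el \cite{LMR}. Tang and Xu \cite{TX} build a high order profile by a double induction, with at least $72$ correctors. They modulate around it and control the remainder by a localized Energy-Morawetz functional. Genoud, Le Coz and Royer \cite{GLR} pointed out that some steps of \cite{TX} treat $\delta$ as a function, and gave a proof with a high order profile lying in a time dependent operator domain. Following Matsui \cite{Ma1,Ma2}, they work in the virial space, where the functional need not be localized.

The present proof has three steps.
\begin{enumerate}
\item We define the scale $\lambda$ by $V=m\lambda^2$, and the quadratic phase by $b=\lambda\lambda_t$. The energy and virial identities are then exact equations for $(\lambda,b)$.
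\item These equations give both the energy $H$ of the rescaled solution and its derivative. After a correction by one linear functional, $H$ is almost decreasing. This bounds the energy of the remainder in terms of its variance $Z$.
\item $Z$ is itself a linear functional of the remainder, and it satisfies $\frac{dZ}{d\lambda}\le\frac{17}{12}\frac Z\lambda+C\lambda^{1/2}$. Since $\frac{17}{12}<\frac32$, we get $Z\lesssim\lambda^{3/2}$, which closes the estimates.
\end{enumerate}
In these steps the rescaled equation is only tested against three fixed functions. In particular, $\delta$ is only paired with $H^1$ functions, and no operator domain appears.

Several ingredients are borrowed. Passing to the limit in solutions issued closer and closer to the blow-up time is an idea of Merle \cite{Me90}, used in all the constructions just cited. We take the limit in $L^2$, as in \cite{GLR}. The constant $\beta$ and, up to a multiple of $\Lambda Q$, the corrector $P$ below are the first terms of the expansion in \cite{TX}, which is modelled on \cite{LMR}. Removing the quadratic phase from the whole solution and working in the virial space is taken from \cite{Ma1}. The virial identity is central in \cite{Me93}, and powers of the variance serve as mechanical variables in the blow-up criteria of \cite{HPR,DR}, which go back to Lushnikov. Finally, Lemma \ref{lem:Z} uses a linearized version of Banica's argument \cite{Ba} of testing the positivity of the energy with a real phase.

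\subsection{Notation}
Constants in $\lesssim$, $\approx$ and $O(\cdot)$, and those called $C$, depend only on $\mu$ and $E_0$. We write $f=f_1+if_2$ for the real and imaginary parts, $\ps fg=\Re\int f\bar g$, and $\dual\cdot\cdot$ for the duality between $H^{-1}$ and $H^1$. Let $\Sigma$ be the space of even $f\in H^1(\R)$ with $yf\in L^2$, with its natural norm, and put
\[
I(f)=\Im\int_\R y\,\partial_yf\,\bar f\,dy,\qquad \Lambda=\frac12+y\partial_y .
\]
Let $\cY\subset\Sigma$ consist of the real even functions whose restriction to $[0,\infty)$ is smooth and rapidly decreasing with all its derivatives. A corner at $0$ is allowed. This space is stable under $\Lambda$ and under multiplication by $y^2$.

The operators $L_+=-\partial_y^2+1-5Q^4$ and $L_-=-\partial_y^2+1-Q^4$ satisfy, by direct computation,
\begin{equation}\label{eq:alg}
\begin{gathered}
L_-Q=0,\qquad L_+Q'=0,\qquad L_+\Lambda Q=-2Q,\qquad L_-(y^2Q)=-4\Lambda Q,\\
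\ps{\Lambda Q}{Q}=0,\qquad \ps{\Lambda Q}{y^2Q}=-m .
\end{gathered}
\end{equation}
Their quadratic form is
\begin{equation}\label{def:B}
B(f)=\dual{L_+f_1}{f_1}+\dual{L_-f_2}{f_2}=\norm{\partial_yf}_2^2+\norm f_2^2-\int_\R Q^4\big(|f|^2+4f_1^2\big)\,dy .
\end{equation}
As $Q$ is a critical point of $\Ec+\frac12\norm\cdot_2^2$ and $\Ec(Q)=0$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\Ec(Q+h)=\frac12B(h)+O(\norm h_{H^1}^3)\qquad\text{if }\norm{Q+h}_2=\norm Q_2,\quad \norm h_{H^1}\le1 .
\end{equation}
The next lemma is classical \cite{We85}. Its short proof is recalled in Appendix \ref{app}.

\begin{lemma}\label{lem:L}
{\rm (i)} There is a real even Schwartz function $\rho$ with $L_+\rho=y^2Q$, and $\ps\rho Q=m/2$.

{\rm (ii)} There is $c>0$ such that every even $f\in H^1(\R)$ satisfies
\begin{equation}\label{eq:coer}
B(f)\ge c\norm f_{H^1}^2-C\,\Pi(f),\qquad \Pi(f):=\ps{f_1}{Q}^2+\ps{f_2}{Q}^2+\ps{f_1}{y^2Q}^2 .
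\end{equation}
\end{lemma}

Section \ref{sec:profile} introduces the corrector and the data. Section \ref{sec:unif} contains the uniform estimates, and Section \ref{sec:proof} the passage to the limit. Equation \eqref{eq:nls} is invariant under $u(t)\mapsto\bar u(-t)$, so we work with positive times, for which the solution expands, and reverse time at the end.

\section{Construction of the blow-up profile}\label{sec:profile}

\subsection{First order profile}
Our profile is $Q+\lambda P$, with $P$ as follows.

\begin{lemma}\label{lem:P}
There are $P\in\cY$ and $\nu\in\R$ such that
\begin{equation}\label{eq:P}
L_+P=\mu Q(0)\delta+\frac\beta4y^2Q+\nu Q\quad\text{in }H^{-1},\qquad \ps PQ=\ps P{y^2Q}=0 .
\end{equation}
\end{lemma}

\begin{proof}
The function $q(y)=Q'(|y|)$ lies in $\cY$ and solves $L_+q=0$ away from $0$. Its derivative jumps by $2Q''(0)=-4Q(0)$ at $0$, so $L_+q=4Q(0)\delta$. Also $\ps qQ=-Q(0)^2$. Hence, for every $\nu$,
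\[
P=\frac\mu4\,q+\frac\beta4\,\rho-\frac\nu2\,\Lambda Q
\]
solves the equation, and $\ps PQ=-\frac\mu4Q(0)^2+\frac{\beta m}8=0$ by \eqref{def:const}. Since $\ps{\Lambda Q}{y^2Q}\ne0$, one value of $\nu$ gives $\ps P{y^2Q}=0$.
\end{proof}

\subsection{Approximate blow-up law}
For $\lambda>0$, $b\in\R$ and $w\in\Sigma$, let
\[
\cT_{\lambda,b}w(x)=\lambda^{-\frac12}e^{i\frac{by^2}4}w(y),\qquad y=\frac x\lambda .
\]
This map is unitary on $L^2$, and
\begin{equation}\label{eq:T}
\begin{gathered}
\norm{x\cT_{\lambda,b}w}_2=\lambda\norm{yw}_2,\qquad I(\cT_{\lambda,b}w)=I(w)+\frac b2\norm{yw}_2^2,\\
\lambda^2\norm{\partial_x\cT_{\lambda,b}w}_2^2=\norm{\partial_yw}_2^2+bI(w)+\frac{b^2}4\norm{yw}_2^2 .
\end{gathered}
\end{equation}
We call $w\in\Sigma$ \emph{normalized} if
\begin{equation}\label{eq:normal}
\norm w_2=\norm Q_2,\qquad \norm{yw}_2^2=m,\qquad I(w)=0 .
\end{equation}
For such $w$, \eqref{eq:T} and $\frac\mu2Q(0)^2=\frac{m\beta}4$ give
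\begin{equation}\label{eq:ET}
\lambda^2E(\cT_{\lambda,b}w)=\frac m8(b^2-2\beta\lambda)+\Ec(w)-\lambda g(w),\qquad g(w):=\frac\mu2\big(|w(0)|^2-Q(0)^2\big).
\end{equation}
When $w$ is close to $Q$, this suggests the law $b^2=2\beta\lambda$. With $b=\lambda\lambda_t>0$ it reads $(\lambda^{3/2})_t=\kappa$, which is solved by $\lapp$. We choose data close to this regime, with exactly the required mass and energy.

\begin{lemma}\label{lem:data}
For every small $\lambda_*>0$ there are a real normalized $w_*$ and $b_*>0$ such that
\[
\norm{w_*-Q-\lambda_*P}_\Sigma\lesssim\lambda_*^2,\qquad E(\cT_{\lambda_*,b_*}w_*)=E_0 .
\]
\end{lemma}

\begin{proof}
Put $W=Q+\lambda_*P$, $a=\norm Q_2/\norm W_2$ and $d=a\norm{yW}_2/\sqrt m$. Then $w_*(y)=a\,d^{1/2}W(dy)$ is real and normalized. The orthogonality relations in \eqref{eq:P} give $a,d=1+O(\lambda_*^2)$. The estimate follows because $W$ and $\Lambda W$ are bounded in $\Sigma$. By \eqref{eq:ET}, the energy condition is
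\[
\frac m8(b_*^2-2\beta\lambda_*)=E_0\lambda_*^2-\Ec(w_*)+\lambda_*g(w_*).
\]
The right side is $O(\lambda_*^2)$ by \eqref{eq:taylor}. As $\beta>0$, there is a solution $b_*>0$.
\end{proof}

\section{Uniform estimates in the rescaled time variable}\label{sec:unif}

Let $t_*>0$ be small and $\lambda_*=\lapp(t_*)$. Let $u$ be the solution of \eqref{eq:nls} with $u(t_*)=\cT_{\lambda_*,b_*}w_*$, and let $[t_*,T^*)$ be its forward lifespan. On this interval define
\begin{equation}\label{def:param}
\lambda=\sqrt{V/m},\qquad b=\lambda\lambda_t=\frac{V'}{2m},\qquad s=\int_{t_*}^t\frac{dt'}{\lambda(t')^2},\qquad\text{so that}\quad \lambda_s=b\lambda .
\end{equation}
Both $\lambda$ and $b$ are $\mathcal C^1$. By \eqref{eq:virial} and \eqref{eq:T}, $\lambda(t_*)=\lambda_*$, $b(t_*)=b_*$, and $v=\cT_{\lambda,b}^{-1}u$ is normalized at all times. The number $\int vQ\,dy$ is positive at $t_*$. As long as it does not vanish, let $\gamma$ be its continuous argument with $\gamma(t_*)=0$, and write
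\begin{equation}\label{eq:dec}
u=e^{i\gamma}\,\cT_{\lambda,b}w,\qquad w=Q+h,\qquad h=\lambda P+\eps,\qquad Z=\norm{yh}_2^2 .
\end{equation}
Then $w$ is normalized and continuous in time with values in $\Sigma$. The choice of $\gamma$, the expansion of \eqref{eq:normal} and the orthogonality relations in \eqref{eq:P} give the exact identities
\begin{equation}\label{eq:orth}
\begin{gathered}
\ps{\eps_2}Q=0,\qquad \ps{\eps_1}Q=-\frac12\norm h_2^2,\qquad \ps{\eps_1}{y^2Q}=-\frac Z2,\\
2\ps{\eps_2}{\Lambda Q+\lambda\Lambda P}=I(\eps).
\end{gathered}
\end{equation}
The first line also holds with $h$ in place of $\eps$. For the second line we used $I(W+\eps)=I(\eps)-2\ps{\eps_2}{\Lambda W}$ for $W\in\cY$, which is an integration by parts.

\begin{proposition}\label{prop:unif}
There is $T>0$, depending only on $\mu$ and $E_0$, such that for every $t_*\in(0,T)$ the solution $u$ and the decomposition \eqref{eq:dec} exist on $[t_*,T]$ and satisfy there
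\begin{gather}
\lambda=\lapp\big(1+O(\lapp)\big),\qquad b=\sqrt{2\beta\lambda}\,\big(1+O(\lambda)\big),\label{est:param}\\
\norm\eps_{H^1}^2+\lambda\norm{y\eps}_2^2\lesssim\lambda^{5/2}.\label{est:eps}
\end{gather}
\end{proposition}

\subsection{Bootstrap argument}
Let $\lambda_0>0$ be a small constant, to be fixed in terms of $\mu$ and $E_0$, and define $T>0$ by $\lapp(T)=\lambda_0/4$. No implicit constant below depends on $\lambda_0$ or $t_*$. Consider the conditions
\begin{equation}\label{boot}
\lambda\le\lambda_0,\qquad \norm\eps_{H^1}\le\lambda,\qquad Z\le\lambda^{5/4}.
\end{equation}
They hold strictly at $t_*$, since Lemma \ref{lem:data} gives
\begin{equation}\label{eq:init}
\norm{\eps(t_*)}_{H^1}+Z(t_*)\lesssim\lambda_*^2 .
\end{equation}
Let $\tau>t_*$ be the supremum of the times $t<\min(T,T^*)$ such that $\gamma$ is defined and \eqref{boot} holds on $[t_*,t]$. In the next two subsections we work on $[t_*,\tau)$. There, by \eqref{boot}, \eqref{eq:taylor} and \eqref{eq:orth},
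\begin{equation}\label{eq:rough}
\norm h_{H^1}+|g(w)|\lesssim\lambda,\qquad |\Ec(w)|\lesssim\lambda^2,\qquad \Pi(\eps)\lesssim\lambda^{5/2},
\end{equation}
and
\begin{equation}\label{eq:yeps}
\norm{y\eps}_2^2=Z-2\lambda\ps h{y^2P}+\lambda^2\norm{yP}_2^2=Z+O(\lambda^2).
\end{equation}

\subsection{Modulation equations}
We abbreviate $g=g(w)$ and set $H=\Ec(w)-\lambda g$.

\begin{lemma}\label{lem:mod}
We have the exact identity
\begin{equation}\label{eq:Hs}
H_s=-b\lambda g .
\end{equation}
Moreover $b>0$, the estimates \eqref{est:param} hold, and
\begin{equation}\label{eq:b}
b^2=2\beta\lambda+O(\lambda^2),\qquad b_s=\beta\lambda+O(\lambda^2).
\end{equation}
\end{lemma}

\begin{proof}
Note that $V''=2mb_s/\lambda^2$ and $|u(t,0)|^2=|w(0)|^2/\lambda$. Thus \eqref{eq:ET} and \eqref{eq:virial} read
\begin{equation}\label{eq:exact}
H=E_0\lambda^2-\frac m8(b^2-2\beta\lambda),\qquad \frac m4(b_s-\beta\lambda)=2E_0\lambda^2+\lambda g .
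\end{equation}
The first identity shows that $H$ is $\mathcal C^1$, with $H_s=2E_0b\lambda^2-\frac m4b(b_s-\beta\lambda)$. The second one turns this into \eqref{eq:Hs}.

Next, \eqref{eq:exact} and \eqref{eq:rough} give \eqref{eq:b}. So $b$ never vanishes. Since $b_*>0$, it stays positive, and $\lambda$ increases. Finally $(\lambda^{3/2})_t=\frac32b\lambda^{-1/2}=\kappa+O(\lambda)$ and $\lambda_*^{3/2}=\kappa t_*$. Hence $\lambda^{3/2}=\kappa t\,(1+O(\lambda))$, and \eqref{est:param} follows.
\end{proof}

In particular, $\lambda_s=b\lambda\approx\lambda^{3/2}$, and we may use $\lambda$ as the time variable. We also need the evolution of two linear functionals of $\eps$. One is $Z=-2\ps{\eps_1}{y^2Q}$. The other is
\[
J=\ps{\eps_2}P=O(\lambda).
\]

\begin{lemma}\label{lem:lin}
The functions $J$ and $Z$ are $\mathcal C^1$, and
\begin{equation}\label{eq:JZ}
J_s=-\dual{L_+P}{\eps_1}+O(\lambda^2),\qquad Z_s=4I(\eps)+O(\lambda^2).
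\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: the weak equation.} Let $\zeta\in\cY$. Then $\int w\zeta\,dy=\int u\phi\,dx$, where $\phi=\lambda^{-1/2}e^{-i\gamma-iby^2/4}\zeta(y)$. When $\gamma$ is $\mathcal C^1$, the function $\phi$ takes values in $H^1$ and is $\mathcal C^1$ in time with values in $L^2$, so the product rule applies to $\int u\phi\,dx$. Applied first without the factor $e^{-i\gamma}$ and with $\zeta=Q$, this remark shows that $\gamma$ is indeed $\mathcal C^1$. Using \eqref{eq:nls}, we find
\begin{align*}
i\frac d{ds}\int w\zeta={}&\int\Big(\partial_yw+\frac{iby}2w\Big)\Big(\zeta'-\frac{iby}2\zeta\Big)-\int|w|^4w\zeta-\mu\lambda w(0)\zeta(0)\\
&+\int w\Big(\gamma_s\zeta-ib\Lambda\zeta+(b_s-2b^2)\frac{y^2}4\zeta\Big)\\
={}&\int\partial_yw\,\zeta'+\int\Big(\gamma_s-|w|^4-(b^2-b_s)\frac{y^2}4\Big)w\zeta-\mu\lambda w(0)\zeta(0).
\end{align*}
We expand around $Q$, using $\norm h_{H^1}\lesssim\lambda$ and $b^2-b_s=\beta\lambda+O(\lambda^2)$. The right side becomes
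\[
\dual{L_+h_1}\zeta+i\dual{L_-h_2}\zeta+(\gamma_s-1)\int w\zeta-\lambda\Big(\mu Q(0)\zeta(0)+\frac\beta4\ps{y^2Q}\zeta\Big)+O_\zeta(\lambda^2).
\]
Since $h=\lambda P+\eps$, equation \eqref{eq:P} gives
\begin{equation}\label{eq:weak}
i\frac d{ds}\int w\zeta=\dual{L_+\zeta}{\eps_1}+i\dual{L_-\zeta}{\eps_2}+(\gamma_s-1)\int w\zeta+\nu\lambda\ps Q\zeta+O_\zeta(\lambda^2).
\end{equation}

\textbf{Step 2: three test functions.} Take $\zeta=Q$ and the real part of \eqref{eq:weak}. The number $\int wQ=\norm Q_2^2+O(\lambda)$ is real, so the left side contributes nothing, and $\gamma_s-1=O(\lambda)$.

Take $\zeta=P$ and the real part. The left side gives $-J_s$. Since $\ps QP=0$, we have $\int wP=O(\lambda)$, and the formula for $J_s$ follows.

Take $\zeta=y^2Q$ and the imaginary part. We have $\Re\int w\zeta=m-Z/2$ and $\Im\int w\zeta=O(\lambda)$. Hence \eqref{eq:alg} gives $Z_s=8\ps{\eps_2}{\Lambda Q}+O(\lambda^2)$. The last identity in \eqref{eq:orth} completes the proof.
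\end{proof}

\subsection{The monotonicity formulas}
Let $p=\dual{L_+P}P$ and define
\[
S=H+\frac p2\lambda^2-b\lambda J .
\]
The last term is there to cancel the part of $H_s$ that involves $\dual{L_+P}{\eps_1}$.

\begin{lemma}\label{lem:S}
We have
\begin{equation}\label{eq:S}
S=\frac12B(\eps)-\frac\beta8\lambda Z+O(\lambda^{5/2}),\qquad S_s=-\frac\beta8b\lambda Z+O(\lambda^3).
\end{equation}
Consequently,
\begin{equation}\label{est:B}
B(\eps)\le\frac{b^2}8Z+C\lambda^{5/2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $g=\mu Q(0)h_1(0)+O(\lambda^2)$. Pairing \eqref{eq:P} with $h_1$ and using \eqref{eq:orth}, we obtain $\dual{L_+P}{h_1}=g-\frac\beta8Z+O(\lambda^2)$, that is,
\begin{equation}\label{eq:g}
g=p\lambda+\dual{L_+P}{\eps_1}+\frac\beta8Z+O(\lambda^2).
\end{equation}
On the other hand, \eqref{eq:taylor} gives
\[
\Ec(w)=\frac p2\lambda^2+\lambda\dual{L_+P}{\eps_1}+\frac12B(\eps)+O(\lambda^3).
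\]
These two expansions and $b\lambda J=O(\lambda^{5/2})$ yield the first formula in \eqref{eq:S}. Next, $(b\lambda)_s=(b_s+b^2)\lambda=O(\lambda^2)$, so \eqref{eq:Hs} gives
\[
S_s=-b\lambda\,(g-p\lambda+J_s)+O(\lambda^3).
\]
By \eqref{eq:g} and \eqref{eq:JZ}, the bracket equals $\frac\beta8Z+O(\lambda^2)$. This proves the second formula.

Since $bZ\ge0$ and $\lambda_s\approx\lambda^{3/2}$, we deduce that $dS/d\lambda\le C\lambda^{3/2}$. Also $S(t_*)=O(\lambda_*^{5/2})$ by \eqref{eq:init} and the first formula. Therefore $S\le C\lambda^{5/2}$, which means $B(\eps)\le\frac\beta4\lambda Z+C\lambda^{5/2}$. This is \eqref{est:B}, because $\frac\beta4\lambda=\frac{b^2}8+O(\lambda^2)$ and $Z\le\lambda^{5/4}$.
\end{proof}

It remains to bound $Z$. The numerical constants matter in this step, so we use only the approximate nonnegativity of $B$, and not the constant $c$ in \eqref{eq:coer}.

\begin{lemma}\label{lem:Z}
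We have $Z\lesssim\lambda^{3/2}$.
\end{lemma}

\begin{proof}
Let $f=e^{-iby^2/6}\eps\in\Sigma$. Then $|f|=|\eps|$ and $|f-\eps|\le by^2|\eps|$. Since $b\norm\eps_2\lesssim\lambda^{3/2}$ and $Q$ decays exponentially,
\[
\Pi(f)\lesssim\Pi(\eps)+\lambda^3\lesssim\lambda^{5/2},\qquad \Big|\int Q^4(f_1^2-\eps_1^2)\Big|\lesssim b\norm\eps_2^2\lesssim\lambda^{5/2}.
\]
Moreover,
\[
\norm{\partial_yf}_2^2=\norm{\partial_y\eps}_2^2-\frac{2b}3I(\eps)+\frac{b^2}9\norm{y\eps}_2^2 .
\]
By \eqref{eq:coer}, \eqref{def:B} and \eqref{eq:yeps}, it follows that
\[
-C\lambda^{5/2}\le B(f)=B(\eps)-\frac{2b}3I(\eps)+\frac{b^2}9Z+O(\lambda^{5/2}).
\]
We insert \eqref{est:B}, multiply by $6/b$ and use \eqref{eq:JZ}:
\[
Z_s\le6\Big(\frac18+\frac19\Big)bZ+C\lambda^2=\frac{17}{12}\,bZ+C\lambda^2 .
\]
Since $\lambda_s=b\lambda\approx\lambda^{3/2}$, this says that
\[
\frac d{d\lambda}\big(\lambda^{-17/12}Z\big)\le C\lambda^{-11/12}.
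\]
The right side is integrable at $0$. With \eqref{eq:init} we get $\lambda^{-17/12}Z\lesssim\lambda_*^{7/12}+\lambda^{1/12}\lesssim\lambda^{1/12}$, as claimed.
\end{proof}

\subsection{End of the proof of Proposition \ref{prop:unif}}
On $[t_*,\tau)$, the estimates \eqref{eq:coer}, \eqref{eq:rough}, \eqref{est:B} and Lemma \ref{lem:Z} give $\norm\eps_{H^1}^2\lesssim\lambda^{5/2}$. By \eqref{eq:yeps}, $\norm{y\eps}_2^2\lesssim\lambda^{3/2}$. So \eqref{est:eps} holds there, and \eqref{est:param} holds by Lemma \ref{lem:mod}. If $\lambda_0$ is fixed small enough, then on $[t_*,\tau)$
\[
\lambda\le2\lapp(T)=\frac{\lambda_0}2,\qquad \norm\eps_{H^1}\le\frac\lambda2,\qquad Z\le\frac{\lambda^{5/4}}2,\qquad \Big|\int vQ\Big|\ge\frac12\norm Q_2^2 .
\]
In addition, $\norm{\partial_xu}_2\lesssim1/\lambda\le1/\lambda_*$ by \eqref{eq:T}, so $\tau<T^*$. If $\tau<T$, then by continuity $\gamma$ and \eqref{boot} would extend past $\tau$. Hence $\tau=T$, and the estimates hold on $[t_*,T]$.\qed

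\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Take a sequence $t_n\to0$ in $(0,T)$. Let $u_n$ be the solution of Proposition \ref{prop:unif} with $t_*=t_n$, and let $\lambda_n,b_n,\gamma_n,w_n,\eps_n$ be the terms of its decomposition. For $t\in[t_n,T]$, \eqref{eq:T}, \eqref{est:param} and \eqref{est:eps} give
\begin{equation}\label{eq:raten}
\norm{\partial_xu_n(t)}_2=\frac1{\lambda_n}\Big(\norm{\partial_yw_n}_2^2+\frac m4b_n^2\Big)^{1/2}=\frac{\norm{Q'}_2}{\lapp(t)}+O(1).
\end{equation}

\textbf{Step 1: the limit.} The sequence $u_n(T)$ is bounded in $\Sigma$, which embeds compactly in $L^2$. After extraction, it converges in $L^2$ to an even $\varphi\in H^1$ with $\norm\varphi_2=\norm Q_2$. Let $U$ be the solution of \eqref{eq:nls} with $U(T)=\varphi$.

Suppose that $U$ exists on $[t,T]$, with $t>0$. On this interval $U$ and $u_n$ are bounded in $H^1\subset L^\infty$, uniformly for large $n$. As $\partial_x^2+\mu\delta$ is symmetric,
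\[
\Big|\frac d{dt}\norm{u_n-U}_2^2\Big|\lesssim\big(\norm{u_n}_\infty^4+\norm U_\infty^4\big)\norm{u_n-U}_2^2 .
\]
By Gronwall's lemma, $u_n(t)\to U(t)$ in $L^2$. The convergence is then also weak in $H^1$, and strong in $L^6$ and $L^\infty$ by interpolation. In particular $\norm{\partial_xU(t)}_2\lesssim t^{-2/3}$ by \eqref{eq:raten}. The blow-up criterion now shows that $U$ exists on all of $(0,T]$.

\textbf{Step 2: speed and energy.} Fix $t\in(0,T]$ and split $u_n(t)=R_n+r_n$, where
\[
R_n=e^{i\gamma_n}\cT_{\lambda_n,b_n}(Q+\lambda_nP),\qquad r_n=e^{i\gamma_n}\cT_{\lambda_n,b_n}\eps_n .
\]
By Proposition \ref{prop:unif},
\[
\norm{\partial_xr_n}_2\le\lambda_n^{-1}\big(\norm{\partial_y\eps_n}_2+b_n\norm{y\eps_n}_2\big)\lesssim\lambda_n^{1/4}\lesssim t^{1/6}.
\]
Along a subsequence depending on $t$, the parameters $(\lambda_n,b_n,e^{i\gamma_n})$ converge, with $\lim\lambda_n>0$. So $R_n$ converges strongly in $H^1$ to some $R$. Then $U(t)-R$ is the weak limit of $r_n$ and obeys the same bound. Along this subsequence, therefore,
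\begin{equation}\label{eq:defect}
\limsup_{n\to\infty}\norm{\partial_x(u_n(t)-U(t))}_2\lesssim t^{1/6}.
\end{equation}
Together with \eqref{eq:raten}, this gives
\[
\norm{\partial_xU(t)}_2=\frac{\norm{Q'}_2}{\lapp(t)}+O(1).
\]
Since $E(u_n)=E_0$, the convergences of Step 1 and \eqref{eq:defect} also give
\[
E_0-E(U(t))=\frac12\lim_{n\to\infty}\norm{\partial_x(u_n(t)-U(t))}_2^2=O(t^{1/3}).
\]
The left side does not depend on $t$. Letting $t\to0$, we conclude that $E(U)=E_0$.

\textbf{Step 3: profile and time reversal.} By Proposition \ref{prop:unif},
\[
\norm{w_n-Q}_2\lesssim t^{2/3},\qquad \frac{\lambda_n}{\lapp}=1+O(t^{2/3}),\qquad \frac{b_n}{4\lambda_n^2}=\frac{1+O(t^{2/3})}{6t}.
\]
Hence $u_n(t)$ satisfies \eqref{eq:profile} for $t\in[t_n,T]$, uniformly in $n$, and so does its $L^2$ limit $U(t)$. The solution $u(t)=\overline{U(-t)}$, with $t_0=-T$, has all the properties stated in Theorem \ref{thm:main}.\qed

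\appendix
\section{Proof of Lemma \ref{lem:L}}\label{app}

(i) Two $H^2$ solutions of $L_+f=0$ have zero Wronskian, so the kernel of $L_+$ is spanned by the odd function $Q'$. The essential spectrum of $L_+$ is $[1,\infty)$. Hence $L_+$ is invertible on even functions, and we set $\rho=L_+^{-1}(y^2Q)\in H^2$. The identity $\rho=\frac12e^{-|\cdot|}*(y^2Q+5Q^4\rho)$ shows, by induction on the number of derivatives, that $\rho$ is a Schwartz function. By \eqref{eq:alg}, $\ps\rho Q=-\frac12\ps{y^2Q}{\Lambda Q}=m/2$.

(ii) Let $X$ be the space of even $f\in H^1$ with $\Pi(f)=0$. We first show that $B$ is positive definite on $X$. Since $Q>0$ and $L_-Q=0$, the operator $L_-$ is nonnegative with kernel $\R Q$. For real $k\in H^1$ orthogonal to $Q$, apply \eqref{eq:GN} and \eqref{eq:taylor} to
\[
\frac{\norm Q_2}{\norm{Q+ak}_2}(Q+ak)=Q+ak+O(a^2)
\]
and let $a\to0$. This gives $\dual{L_+k}k\ge0$. If equality holds and $k$ is even, the Cauchy-Schwarz inequality for this form on $Q^\perp$ gives $L_+k\in\R Q$, so $k\in\R\Lambda Q$. If also $\ps k{y^2Q}=0$, then $k=0$ by \eqref{eq:alg}. Thus $B>0$ on $X\setminus\{0\}$.

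Suppose that $f^n\in X$, $\norm{f^n}_{H^1}=1$ and $B(f^n)\to0$. The integral term in \eqref{def:B} is weakly continuous on $H^1$. So a weak limit point $f\in X$ satisfies $\int Q^4(|f|^2+4f_1^2)=1$ and $B(f)\le0$, which is impossible. Hence $B(f)\gtrsim\norm f_{H^1}^2$ on $X$.

For a general even $f$, let $f^\flat$ be its orthogonal projection, for $\ps\cdot\cdot$, onto the real span of $Q$, $iQ$ and $y^2Q$. Then $f-f^\flat\in X$ and $\norm{f^\flat}_{H^1}^2\lesssim\Pi(f)$. Expanding $B(f)$ and using Young's inequality gives \eqref{eq:coer}.\qed

\end{document}
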